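\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\caO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fI}{{\mathfrak I}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\Ql}{\overline{\mathbb Q}_{\ell}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tth}{\tilde{\theta}}
\newcommand{\BH}{{\rm BH}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\newcommand{\matzz}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Ivanov's theorem]{A short proof of Ivanov's theorem on
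$\GL_2(F)$-representations in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a local field of characteristic $2$. Ivanov showed that certain extended
affine Deligne-Lusztig varieties, attached to wildly ramified tori, realize
supercuspidal representations of $\GL_2(F)$, and he identified their types by computing
characters. We give a short proof which needs no trace formula. The variety is a single
$\GL_2(F)$-orbit, and the type can be read off at a base point. The proof also removes
Ivanov's hypothesis $2n>d$ on the parameters of the variety. As a consequence, some
exceptional representations are realized as well.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the main theorem of Ivanov's article \cite{Iv}. Let $F$ be
a local field of characteristic $2$, let $G=\GL_2$, and let $E/F$ be a ramified separable
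quadratic extension with discriminant $\fp_F^{d+1}$. For $n\geq 1$ and $m=2n+d-1$, Ivanov
considers a zero-dimensional extended affine Deligne-Lusztig variety $X=X^m_{\dot w}(1)$,
where $\dot w$ lifts an element of length $2n-1$ of the affine Weyl group. It carries
commuting actions of $G(F)$ and of a group $\tG$. The latter has an abelian quotient
$\tG/\Gamma'$ containing $E^\times/U_E^{m+1}$. A character $\tth$ of this quotient is
\emph{generic} if its restriction $\theta$ to $E^\times/U_E^{m+1}$ has level $m$.

Such a character gives two representations of $G(F)$. The first is
\[
R_{\tth}={\rm H}^0_c(X,\Ql)[\tth].
\]
For the second, one pulls $\tth$ back along an explicit isomorphism
$\beta\colon\Pi\to\tG/\Gamma'$. The result is a pair $(\theta,\psi_{E,\alpha})$ consisting
of a multiplicative and an additive character. This pair defines a cuspidal type, and
hence a compactly induced representation $\BH_{\theta,\psi,\alpha}$. All definitions are
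recalled below.

\begin{thm}[see Theorem \ref{thm:comparison} and Corollary \ref{cor:properties}]
\label{thm:main}
Let $n\geq1$, let $\tth$ be a generic character of $\tG/\Gamma'$, and write
$\beta^\vee(\tth)=(\theta,\psi_{E,\alpha})$. Then
\[
R_{\tth}\cong\BH_{\theta,\psi,\alpha}.
\]
This representation is irreducible, admissible, supercuspidal and minimal. It contains a
ramified simple stratum and has normalized level $\frac{m+d}{2}$.
\end{thm}

For $2n>d$ this is \cite{Iv} Theorem 1.1, in the precise form of Corollary 3.11 and
Theorem 3.17 there. The proof in \cite{Iv} describes $X$ by means of the Bruhat-Tits
building and coordinates on Schubert cells. It then evaluates a fixed point formula on
unipotent and on minimal elements, and matches the latter values with Mackey's formula,
separately for $n\geq d$ and $n<d$.

We replace these steps by two observations. First, exchanging one column of a matrix shows
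that every point of $X$ is represented by an exact solution of $h^{-1}\tau(h)=\dot w$,
where $\tau$ generates the Galois group of $E/F$. So $X$ is one $G(F)$-orbit
(Proposition \ref{prop:transitive}). Second, conjugation by a suitable solution maps the
group $J$ underlying the type onto $\tG$ (Proposition \ref{prop:J}). It follows formally
that $R_{\tth}$ is induced from a character of $J$. The isomorphism $\beta$, which is
called exotic in \cite{Iv}, turns out to be this same conjugation
(Proposition \ref{prop:beta}), and this identifies the character.

No result of \cite{Iv} is used. The isomorphism in Theorem \ref{thm:main} is proved from
the definitions. For the remaining assertions we quote two general facts from \cite{BH},
stated in Section \ref{sec:prelim}. In Section \ref{sec:exceptional}, which is not needed
for the theorem, we show that the new range $2n<d$ contains exceptional representations.
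Whether these occur is asked in \cite{Iv} Section 3.2.

The variety $X$, the groups $\tG$, $\Gamma'$, $\Pi$ and the formula for $\beta$ are due to
Ivanov. The general construction and the tame case are in \cite{IvRam}, and a
zero-dimensional example over a finite ring appeared earlier in Stasinski's work \cite{St}.
Describing points by a vector and its Galois conjugates goes back to \cite{DL} Section 2.2;
for affine Deligne-Lusztig varieties see \cite{CI} Section 6. The decomposition
$\End_F(E)=E\oplus E\tau$ is classical, and Lemma \ref{lm:intertwining} is the standard
intertwining result of \cite{BH} \S15, whose proof we include for completeness. The recent
constructions of supercuspidal representations in \cite{IN,LNY} use other varieties. We
know of no previous proof of Ivanov's theorem besides the original one.

\section{The variety attached to a wild torus in $\GL_2$}

\subsection{Notations and preliminaries}

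\subsubsection{Arithmetical data}
For a local field $L$, the symbols $\caO_L$, $\fp_L$ and $U_L^j=1+\fp_L^j$ have their usual
meaning. Write $\fp=\fp_E$, let $v$ be the normalized valuation of $E$, and write
$\bar z=\tau(z)$, also for matrices. As in \cite{Iv}, fix a uniformizer $\pi$ of $E$ and put
\[
\varpi=\pi\bar\pi,\qquad \Delta=\pi+\bar\pi,\qquad \varepsilon=\bar\pi/\pi .
\]
Then $v(\Delta)=d+1$, so $d$ is odd and $v(1+\varepsilon)=d$. If $z=z_1\pi+z_0$ with
$z_0,z_1\in F$, then $z+\bar z=z_1\Delta$. Hence
\begin{equation}\label{eq:trace}
v(z+\bar z)\geq v(z)+d,\quad\text{with equality if $v(z)$ is odd.}
\end{equation}
Throughout, $n\geq1$ and
\[
m+1=2n+d .
\]

\subsubsection{Group-theoretical data}
Identify $\fM={\rm Mat}_{2\times2}(F)$ with $\End_F(E)$ by means of the basis $(\pi,1)$.
Multiplication by $\pi$ has matrix
$\left(\begin{smallmatrix}\Delta&1\\ \varpi&0\end{smallmatrix}\right)$, so the inclusion
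$E\subseteq\fM$ is the embedding $\iota$ of \cite{Iv}. Let $T=1+\tau\in\fM$ be the trace map
of $E/F$. For $x,y\in E$, the operator $x+yT$ sends
\begin{equation}\label{eq:values}
1\mapsto x,\qquad \pi\mapsto x\pi+y\Delta .
\end{equation}
Thus $\fM=E\oplus ET=E\oplus E\tau$, and $a+b\tau=(a+b)+bT$. We write $\tr$ for the matrix
trace and $Z$ for the center of $G$.

\subsubsection{Level subgroups}
For $r\in\mathbb Z$ let
\[
\fI^r=\{g\in\fM\colon g\fp^j\subseteq\fp^{j+r}\text{ for all }j\}=\pi^r\fI,
\qquad \fI=\matzz{\caO_F}{\caO_F}{\fp_F}{\caO_F},
\]
and put $I_F^r=1+\fI^r$ for $r\geq1$. An operator $g$ lies in $\fI^r$ if and only if
$g(1)\in\fp^r$ and $g(\pi)\in\fp^{r+1}$. So \eqref{eq:values} gives
\begin{equation}\label{eq:filtration}
\fI^r=\fp^r\oplus\fp^{r-d}\,T .
\end{equation}
In $G(E)$ we have the Iwahori subgroup and its $\tau$-stable normal subgroup
\[
I_E=\matzz{\caO_E^\times}{\caO_E}{\fp}{\caO_E^\times}\supseteq
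K:=I_E^{2m+1}=\matzz{U_E^{m+1}}{\fp^m}{\fp^{m+1}}{U_E^{m+1}} .
\]

\subsection{Structure of the extended affine Deligne-Lusztig variety}

Put $\mu=\pi^n\varepsilon^{\lfloor n/2\rfloor}$. Then
$\bar\mu=\pi^n\varepsilon^{\lfloor (n+1)/2\rfloor}$ and $\mu\bar\mu=\varpi^n$. The element
$\dot w$ of \cite{Iv} Section 2.4 is
\[
\dot w=\matzz{0}{\bar\mu^{-1}}{\mu}{0}.
\]

\begin{Def}[\cite{Iv} Section 2.2]
Let
\begin{align*}
X=X^m_{\dot w}(1)&=\{hK\in G(E)/K\colon h^{-1}\bar h\in K\dot wK\},\\
\tG&=\{\gamma K\in Z(E)I_E/K\colon \gamma^{-1}\dot w\bar\gamma\in K\dot wK\}.
\end{align*}
The groups $G(F)$ and $\tG$ act on the discrete set $X$ by left and right multiplication,
respectively.
\end{Def}

To obtain a base point, let
\[
Q=\matzz{\pi}{1}{\mu\bar\pi}{\mu},\qquad h_0=Q^{-1}.
\]
Here $\det Q=\mu\Delta\neq0$. We have $\dot w\bar Q=Q$, that is, $\bar h_0=h_0\dot w$. In
particular $h_0K\in X$.

\begin{prop}\label{prop:transitive}
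The group $G(F)$ acts transitively on $X$.
\end{prop}

\begin{proof}
Let $hK\in X$, say $h^{-1}\bar h\in k_1\dot wK$ with $k_1\in K$. Replacing $h$ by $hk_1$, we
may assume $\bar hK=h\dot wK$. Applying $\tau$ gives $\overline{h\dot w}=hk$ for some $k\in K$.
In terms of the columns of $h=(c_1\,|\,c_2)$, this reads
\[
(\bar\mu\bar c_2\,|\,\mu^{-1}\bar c_1)=hk .
\]
Let $k'$ be obtained from $k$ by replacing its first column with that of the identity
matrix. As $K$ is defined by separate conditions on the entries, $k'\in K$. So
\[
h':=hk'=(c_1\,|\,\mu^{-1}\bar c_1)
\]
also represents $hK$, and $h'\dot w=(\bar c_1\,|\,\bar\mu^{-1}c_1)=\overline{h'}$. Since $h_0$
satisfies the same equation, $h'h_0^{-1}$ is fixed by $\tau$. Hence it lies in $G(F)$.
\end{proof}

\subsection{The right action}

For $g\in G(F)$ put $\rho(g)=h_0^{-1}gh_0=QgQ^{-1}$. The matrix $Q$ sends the coordinate
vector of $z\in E$ to the column $(z,\mu\bar z)$, and $a+b\tau$ sends $z$ to $az+b\bar z$.
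Therefore
\begin{equation}\label{eq:rho}
\rho(a+b\tau)=\matzz{a}{\mu^{-1}b}{\mu\bar b}{\bar a}.
\end{equation}
Let $J=\rho^{-1}(Z(E)I_E)\subseteq G(F)$, and write $u(y)=1+yT$.

\begin{prop}\label{prop:J}\leavevmode
\begin{itemize}
\item[(i)] The map $\rho$ induces a surjective homomorphism $J\to\tG$. Its kernel is the
stabilizer of $h_0K$ in $G(F)$.
\item[(ii)] The elements of $J$ are the products $x\,u(y)$ with $x\in E^\times$ and
$y\in\fp^n$, and this expression is unique. Moreover, $J=E^\times I_F^{n+d}$.
\end{itemize}
\end{prop}

\begin{proof}
(i): Let $\gamma\in Z(E)I_E$. Since
$(h_0\gamma)^{-1}\overline{h_0\gamma}=\gamma^{-1}\dot w\bar\gamma$, we have $\gamma K\in\tG$ if
and only if $h_0\gamma K\in X$. By Proposition \ref{prop:transitive} this means that
$\gamma K=\rho(g)K$ for some $g\in G(F)$, and any such $g$ lies in $J$. The kernel and the
stabilizer both equal $\rho^{-1}(K)$.

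(ii): By \eqref{eq:rho}, $J$ consists of the $a+b\tau$ with $a\neq0$ and $v(b)\geq v(a)+n$.
As $n\geq1$, we may replace $a$ by $x=a+b$ in these conditions. Since $a+b\tau=x\,u(b/x)$, the
first claim follows. The second follows because $I_F^{n+d}=U_E^{n+d}\,u(\fp^n)$ by
\eqref{eq:filtration}.
\end{proof}

\subsection{The isomorphism $\beta$}

We recall the remaining definitions from \cite{Iv} Sections 2.5 and 2.6. For
$t\in E^\times$ and $r\in\caO_E$, let $P_r=1+\varpi^nr\bar r\in\caO_F^\times$ and
\begin{equation}\label{eq:i}
i(t,r)=\matzz{1}{r}{0}{1}\matzz{1}{0}{\varpi^n\bar rP_r^{-1}}{1}\matzz{t}{0}{0}{\bar tP_r^{-1}}
=P_r^{-1}\matzz{t}{r\bar t}{\varpi^n\bar rt}{\bar t}.
\end{equation}
By \eqref{eq:rho} this matrix lies in $\rho(J)$, so it defines an element of $\tG$. Note that
$i(t,0)=\rho(t)$. Let $\Gamma'=\{i(1,r)K\colon r\in\fp^d\}$.

Since $\varpi^n\fp^d=\fp^{m+1}$, the second and third factors in \eqref{eq:i} depend, modulo
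$K$, only on $t\bmod U_E^{m+1}$ and $r\bmod\fp^d$. Hence
\begin{equation}\label{eq:Gammaprime}
\Gamma'=\matzz{U_E^{m+1}}{\fp^d}{\fp^{m+1}}{U_E^{m+1}}\Big/K,
\end{equation}
and the coset $\Gamma'\,i(t,r)$ depends only on $t\bmod U_E^{m+1}$ and $r\bmod\fp^d$.
Finally, $\Pi$ is the abelian group
\[
\Pi=\bigl(E^\times/U_E^{m+1}\times\fp^n/\fp^{m+1}\bigr)\big/\{(1+z,z)\colon z\in\fp^{n+d}\}.
\]

\begin{prop}\label{prop:beta}
The subgroup $\Gamma'$ is normal in $\tG$, and $(x,y)\mapsto\rho(x\,u(y))$ defines an
isomorphism $\beta\colon\Pi\to\tG/\Gamma'$. It is given by
\begin{equation}\label{eq:beta}
\beta(x,y)=i\bigl(x(1+y)^{-1},\ \pi^{-n}y(1+y)^{-1}\bigr),
\end{equation}
so it is the map $\beta$ of \cite{Iv} Proposition 2.12.
\end{prop}

\begin{proof}
Consider the surjection $\kappa\colon J\to\Pi$, $x\,u(y)\mapsto(x,y)$. Let $x,x'\in E^\times$
and $y,y'\in\fp^n$, and put $z=y(x+\bar x)/x$. In $\End_F(E)$ we have
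\begin{align*}
u(y)\,u(y')&=u\bigl(y+y'+y(y'+\bar y')\bigr),\\
u(y)\,x&=x(1+y)+y\bar x\tau=x(1+z)\,u\Bigl(\frac{y+z}{1+z}\Bigr).
\end{align*}
By \eqref{eq:trace}, both $z$ and $y'+\bar y'$ lie in $\fp^{n+d}$. As
$\fp^n\fp^{n+d}=\fp^{m+1}$, it follows that
\[
\kappa\bigl(x'u(y)\cdot x\,u(y')\bigr)=\bigl(x'x(1+z),\,y+y'+z\bigr)=(x'x,\,y+y').
\]
So $\kappa$ is a homomorphism.

Write $x\,u(y)=a+b\tau$, so that $a=x(1+y)$ and $b=xy$. This element lies in $\ker\kappa$ if and
only if $y\in\fp^{n+d}$ and $x\in(1+y)U_E^{m+1}$. Since $(1+y)^2\in U_E^{m+1}$ for such $y$, the
condition is equivalent to $a\in U_E^{m+1}$ and $b\in\fp^{n+d}$. By \eqref{eq:rho} and
\eqref{eq:Gammaprime}, $\ker\kappa$ is therefore the preimage of $\Gamma'$ under the surjection
$J\to\tG$. Thus $\Gamma'$ is normal and $\Pi\cong J/\ker\kappa\cong\tG/\Gamma'$.

It remains to check \eqref{eq:beta}. As $\tG/\Gamma'$ is abelian, $\beta(x,y)$ is also the class of
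\[
\rho(u(y)\,x)=\matzz{1+y}{\mu^{-1}y}{\mu\bar y}{1+\bar y}\matzz{x}{0}{0}{\bar x}
=i\bigl(x(1+y)P_r,\ r\bigr),\qquad r=\frac{\mu^{-1}y}{1+\bar y}.
\]
Now $\bar y\equiv y\bmod\fp^{n+d}$ and $\varepsilon\in U_E^d$. Hence
$r\equiv\pi^{-n}y(1+y)^{-1}\bmod\fp^d$, and
\[
P_r=1+\frac{y\bar y}{(1+y)(1+\bar y)}\equiv1+\frac{y^2}{(1+y)^2}=(1+y)^{-2}\mod\fp^{m+1}.\qedhere
\]
\end{proof}

\begin{rem}
Every character of $\tG$ factors through $\tG/\Gamma'$. Indeed, $i(\pi,0)$ conjugates $i(1,r)$ to
$i(1,\varepsilon^{-1}r)$. So their commutator is
$\left(\begin{smallmatrix}1&(1+\varepsilon^{-1})r\\0&1\end{smallmatrix}\right)$ modulo $K$, and
these elements exhaust $\Gamma'$.
\end{rem}

\section{The representations of $\GL_2(F)$}

\subsection{Preliminaries}\label{sec:prelim}

Representations are smooth and have coefficients in $\Ql$. The level of a character of
$L^\times$ is the least $l\geq0$ such that it is trivial on $U_L^{l+1}$. We write $\ell(R)$ for
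the normalized level of an irreducible representation $R$ of $G(F)$ (\cite{BH} 12.6). One calls
$R$ \emph{minimal} if no twist $R\otimes(\phi\circ\det)$ has smaller level.

Fix a character $\psi$ of $F$ which is trivial on $\fp_F$ but not on $\caO_F$. Under the pairing
$\psi(\tr(YY'))$ on $\fM$, the annihilator of $\fI^r$ is $\fI^{1-r}$. For $c\in\fM$ put
$\psi_{\fM,c}(g)=\psi(\tr(c(g-1)))$. We use the following two facts.

\begin{itemize}
\item[(A)] (\cite{BH} 11.4 and 10.2) Let $H\subseteq G(F)$ be an open subgroup which contains the
center and is compact modulo the center, and let $\Lambda$ be a character of $H$. An element $g$
\emph{intertwines} $\Lambda$ if $\Lambda(h)=\Lambda(g^{-1}hg)$ for all $h\in H\cap gHg^{-1}$. If
only the elements of $H$ intertwine $\Lambda$, then $\cInd_H^{G(F)}\Lambda$ is irreducible,
supercuspidal and admissible.
\item[(B)] (\cite{BH} 12.9) Let $N\geq1$ and $c\in\fI^{-N}$. Suppose that the stratum $(\fI,N,c)$
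is fundamental, that is, $c+\fI^{1-N}$ has no nilpotent element. If an irreducible representation
$R$ contains this stratum, that is, contains the character $\psi_{\fM,c}$ of $I_F^N$, then
$\ell(R)=N/2$.
\end{itemize}
If $c\in E$ and $v(c)=-N$, then $c+\fI^{1-N}=cI_F^1$, so the stratum is fundamental. If moreover
$N$ is odd, it is by definition a ramified simple stratum (\cite{BH} 13.1).

\subsection{Definition of $R_{\tth}$}

Let $\tth$ be a character of $\tG/\Gamma'$ and put $\theta(x)=\tth(i(x,0))$. The space
${\rm H}^0_c(X,\Ql)$ consists of the finitely supported functions on $X$. As $\tG$ is infinite and
acts freely, the $\tth$-part is to be understood as the maximal $\tth$-isotypic quotient, or
equivalently as
\[
R_{\tth}=\left\{f\colon X\to\Ql\ \middle|\
\begin{aligned}&f(\xi\gamma^{-1})=\tth(\gamma)f(\xi)\text{ for all }\xi\in X,\ \gamma\in\tG,\\
&f\text{ is supported on finitely many $\tG$-orbits}\end{aligned}\right\},
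\]
with $(gf)(\xi)=f(g^{-1}\xi)$. This is the representation studied in \cite{Iv} Sections 2.3
and 3.4. As there, the action of $\tG$ is normalized so that the central character is
$\theta|_{F^\times}$.

\subsection{Cuspidal types}

For $\alpha,y\in E$ put $\psi_{E,\alpha}(y)=\psi(\tr_{E/F}(\alpha y))$. By \eqref{eq:trace},
$\psi_{E,1}$ is trivial on $\fp^{1-d}$ but not on $\fp^{-d}$. So the characters of $\Pi$ are the
pairs $(\theta,\psi_{E,\alpha})$, with $\theta$ a character of $E^\times/U_E^{m+1}$ and
$\alpha\in\fp^{-(m+d)}$ taken modulo $\fp^{1-n-d}$, such that
\begin{equation}\label{eq:compat}
\theta(1+z)=\psi_{E,\alpha}(z)\quad\text{for all }z\in\fp^{n+d}.
\end{equation}
As $m\geq n+d$, the character $\theta$ has level $m$ if and only if $v(\alpha)=-(m+d)$. In this
case the associated cuspidal type (\cite{Iv} Section 3.6) is the character
$\Lambda_{\theta,\psi,\alpha}$ of $J=E^\times I_F^{n+d}$ which equals $\theta$ on $E^\times$ and
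$\psi_{\fM,\alpha}$ on $I_F^{n+d}$. One sets
\[
\BH_{\theta,\psi,\alpha}=\cInd_J^{G(F)}\Lambda_{\theta,\psi,\alpha}.
\]

\subsection{Comparison of the two constructions}

\begin{thm}\label{thm:comparison}
Let $\tth$ be generic, and write $\beta^\vee(\tth)=\tth\circ\beta=(\theta,\psi_{E,\alpha})$. Then
$\tth\circ\rho=\Lambda_{\theta,\psi,\alpha}$ on $J$, and
\[
R_{\tth}\longrightarrow\BH_{\theta,\psi,\alpha},\qquad f\longmapsto\bigl(g\mapsto f(g^{-1}h_0K)\bigr)
\]
is an isomorphism of $G(F)$-representations.
\end{thm}

\begin{proof}
Let $\Lambda$ be the character $\tth\circ\rho$ of $J$. By Propositions \ref{prop:transitive} and
\ref{prop:J}(i), the map $g\mapsto gh_0K$ identifies $X$ with $G(F)/\rho^{-1}(K)$, and $\rho$
identifies $\tG$ with $J/\rho^{-1}(K)$. These identifications respect the right actions, because
$gjh_0=gh_0\rho(j)$. So the displayed map identifies $R_{\tth}$ with the space of functions $\Phi$
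on $G(F)$ which satisfy $\Phi(jg)=\Lambda(j)\Phi(g)$ for $j\in J$ and are supported on finitely many
cosets $Jg$, with $G(F)$ acting by right translation. This is $\cInd_J^{G(F)}\Lambda$.

By Proposition \ref{prop:beta},
\[
\Lambda(x\,u(y))=\tth(\beta(x,y))=\theta(x)\psi_{E,\alpha}(y).
\]
In particular $\Lambda=\theta$ on $E^\times$. Now let $g=x+yT\in I_F^{n+d}$, so that
$x\in U_E^{n+d}$ and $y\in\fp^n$. Then $g=x\,u(y/x)$ and $y/x\equiv y\bmod\fp^{m+1}$. For $z\in E$,
the operator $z$ and the operator $zT$ (of rank at most one) both have trace $\tr_{E/F}(z)$. Using
\eqref{eq:compat} we get
\[
\Lambda(g)=\psi_{E,\alpha}(x-1)\,\psi_{E,\alpha}(y)
=\psi\bigl(\tr(\alpha(x-1)+\alpha yT)\bigr)=\psi_{\fM,\alpha}(g).\qedhere
\]
\end{proof}

Since $\beta$ is an isomorphism, every $\BH_{\theta,\psi,\alpha}$ arises in this way.

\subsection{Irreducibility, level and minimality}

Keep the assumptions of Theorem \ref{thm:comparison}, and let $\Lambda=\Lambda_{\theta,\psi,\alpha}$.

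\begin{lm}\label{lm:intertwining}
If $g\in G(F)$ intertwines $\Lambda$, then $g\in J$.
\end{lm}

\begin{proof}
Put $s=n+d$, so that $v(\alpha)=1-2s$. The element $\alpha-g\alpha g^{-1}$ annihilates
$\fI^s\cap g\fI^sg^{-1}$, so it lies in $\fI^{1-s}+g\fI^{1-s}g^{-1}$. Thus
\begin{equation}\label{eq:intertwine}
\alpha_1g=g\alpha_2\quad\text{for some }\alpha_1,\alpha_2\in\alpha+\fI^{1-s}.
\end{equation}
The operator $p_i=\varpi^s\alpha_i$ raises the valuation of each non-zero element of $E$ by exactly
one. Hence the $p_i$-stable $\caO_F$-lattices in $E$ are precisely the $\fp^j$: if $z$ is an element
of least valuation in such a lattice, then $z,p_i(z)$ is a basis of $\fp^{v(z)}$. As $p_1g=gp_2$, the
element $g$ permutes the $\fp^j$, preserving inclusions. So there is an integer $e$ with
$g\fp^j=\fp^{j+e}$ for all $j$.

Write $g=a+b\tau$. Then $a+b=g(1)$ has valuation $e$, and \eqref{eq:intertwine} gives
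$\alpha g-g\alpha\in\fI^{e+1-s}$. Evaluating at $1\in E$ yields
$b(\alpha+\bar\alpha)\in\fp^{e+1-s}$. By \eqref{eq:trace}, $v(\alpha+\bar\alpha)=1-2s+d$. Hence
$v(b)\geq e+n$, and $g\in J$ by Proposition \ref{prop:J}(ii).
\end{proof}

\begin{cor}\label{cor:properties}
The representation $R_{\tth}$ is irreducible, admissible, supercuspidal and minimal. It contains the
ramified simple stratum $(\fI,m+d,\alpha)$, and $\ell(R_{\tth})=\frac{m+d}{2}$.
\end{cor}

\begin{proof}
The first three properties follow from Theorem \ref{thm:comparison}, Lemma \ref{lm:intertwining}
and (A). Put $N=m+d$, an odd number. As $R_{\tth}$ contains $\Lambda$, it contains $(\fI,N,\alpha)$,
so its level is $N/2$ by (B).

Let $\phi$ be a character of $F^\times$ of level $l$. If $2l<N$, then $\phi$ is trivial on
$\det I_F^N\subseteq U_F^{(N+1)/2}$. So the twist by $\phi$ contains the same stratum and has level
$N/2$. If $2l>N$, choose $c\in F$ with $v(c)=-2l$ and $\phi(1+z)=\psi(cz)$ for $z\in\fp_F^l$. On
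$I_F^{2l}$ we have $\Lambda=1$ and $\phi\circ\det=\psi_{\fM,c}$. So by (B) the twist has level $l>N/2$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Remark on the range $2n<d$}\label{sec:exceptional}

A supercuspidal representation $R$ of $G(F)$ is \emph{exceptional} if its Langlands parameter $\sigma$
is not induced from a quadratic extension. These representations were characterized by Kutzko
\cite{Ku}. For our purpose it suffices to know that $\sigma$ has Swan conductor $2\ell(R)$ and that
$\det\sigma$ corresponds to the central character of $R$ (see \cite{BH}).

\begin{cor}
Suppose that $2n<d$ and $3\nmid m+d$, for example $d=3$ and $n=1$. Then $R_{\tth}$ is exceptional for
every generic $\tth$.
\end{cor}

\begin{proof}
Suppose $\sigma=\Ind_{L/F}\chi$, with $L/F$ quadratic and $\chi$ of level $m'$. The Swan conductor
$m+d$ is odd, so $L/F$ is ramified, say with discriminant $\fp_F^{d'+1}$. The conductor formula for
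induced representations gives $m'+d'=m+d$. As $d'$ is odd, $m'$ is even, and so $\chi|_{F^\times}$ has
level $m'/2$. Now $\det\sigma$ is the product of $\chi|_{F^\times}$ and the quadratic character of
$L/F$, which has level $d'$. Since $3\nmid m'+d'$, these two levels differ. So $\det\sigma$ has level
$\max(m'/2,d')\geq(m+d)/3$. But $\theta|_{F^\times}$ has level at most $m/2$, and $m/2<(m+d)/3$
because $2n<d$. This is a contradiction.
\end{proof}

\end{document}
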